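\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}^n}
\newcommand{\HH}{\mathbb{R}^{n+1}_+}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Dxt}{\Delta_{x,t}}
\newcommand{\BMO}{\mathrm{BMO}_{\mathcal L}}
\newcommand{\HMO}{\mathrm{HMO}_{\mathcal L}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Poisson integrals with BMO traces by Green's formula]
{Poisson integrals of Schr\"odinger operators with BMO traces:
a proof by Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL=-\Delta+V$ on $\RR$, $n\ge3$, with $V$ in the reverse H\"older class $B_q$.
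For $q\ge n$, Duong, Yan and Zhang proved that the solutions of $-u_{tt}+\cL u=0$ in
$\HH$ for which $t|\nabla u|^2\,dx\,dt$ is a Carleson measure are exactly the Poisson
integrals of functions in $\BMO(\RR)$. We give a short proof in which both implications
come from one local form of Green's formula. The only kernel estimate it takes as input
is domination by the classical Poisson kernel, and it uses no Hardy space or square
function theory. The argument covers the whole known range $q\ge n/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

The boundary oscillation of a harmonic function in $\HH$ can be read off from its
gradient. Fefferman and Stein \cite{FS} proved that the Poisson integral $u$ of a
function in $\mathrm{BMO}(\RR)$ satisfies
\begin{equation}\label{carleson}
\sup_{x_B,\,r}\ r^{-n}\int_0^{r}\!\!\int_{B(x_B,r)}t\,|\nabla u(x,t)|^2\,dx\,dt<\infty,
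\qquad \nabla=(\nabla_x,\partial_t),
\end{equation}
and Fabes, Johnson and Neri \cite{FJN} proved that no other harmonic functions do.

This article gives a simple proof of the corresponding theorem for Schr\"odinger
operators, which is due to Duong, Yan and Zhang \cite{DYZ}. Let $n\ge3$, and let
$V\ge0$, $V\not\equiv0$, belong to $B_q$. That is, $V\in L^q_{\loc}(\RR)$ and
\begin{equation}\label{RH}
\Big(\fint_BV^q\Big)^{1/q}\le C\fint_BV\qquad\text{for all balls }B\subset\RR,
\end{equation}
where $\fint_Eg=g_E$ is the mean of $g$ over $E$. Let $\cL=-\Delta+V$ be the
self-adjoint operator of the form $\int(|\nabla g|^2+V|g|^2)$, and write
$\cP_t=e^{-t\sqrt{\cL}}$. A function $u$ is called \emph{$\bL$-harmonic} if it is
continuous in $\HH$, belongs to $W^{1,2}_{\loc}(\HH)$, and is a weak solution of
\[
\bL u=-u_{tt}+\cL u=0,\qquad\text{that is,}\qquad
\Dxt u=Vu,\quad \Dxt=\Delta+\partial_t^2.
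\]
The traces are described by Shen's critical radius \cite{Shen},
\[
\rho(x)=\sup\Big\{r>0:\ r^{2-n}\int_{B(x,r)}V\le1\Big\}.
\]
As in \cite{DGMTZ}, the space $\BMO(\RR)$ consists of the $f\in L^1_{\loc}(\RR)$ for
which there is an $A$ such that
\begin{equation}\label{bmo}
\fint_B|f-f_B|\le A\ \text{ for all balls }B,\qquad
\fint_{B(x,r)}|f|\le A\ \text{ whenever }r\ge\rho(x).
\end{equation}
The least such $A$ is $\|f\|_{\BMO}$.

\begin{thm}\label{main}
Let $V\in B_q$ with $q\ge n/2$. Let $\HMO(\HH)$ be the space of $\bL$-harmonic
functions satisfying \eqref{carleson}, with $\|u\|_{\HMO}^2$ the supremum there.
\begin{itemize}
\item[(1)] Every $u\in\HMO(\HH)$ has the form $u=\cP_tf$, where $f\in\BMO(\RR)$ and
$\|f\|_{\BMO}\le C\|u\|_{\HMO}$.
\item[(2)] For every $f\in\BMO(\RR)$, the function $u=\cP_tf$ belongs to $\HMO(\HH)$,
and $\|u\|_{\HMO}\approx\|f\|_{\BMO}$.
\end{itemize}
If $q\ge n$, then all $\bL$-harmonic functions are of class $C^1$.
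\end{thm}

For $q\ge n$ this is \cite[Theorem 1.1]{DYZ}, where $C^1$ regularity is part of the
definition of $\HMO$. There, part (1) is proved with a Liouville theorem based on the
decay of the fundamental solution, a reproducing formula, a semigroup description of
$\BMO$, and the duality $(H^1_{\cL})^*=\BMO$. Part (2) combines the previously known
Carleson estimate for $\partial_tu$ with bounds for the spatial gradients of the heat
and Poisson kernels. Jiang and Li \cite{JL} dispensed with these gradient bounds and
reached $q\ge(n+1)/2$, while retaining refined kernel estimates, a Liouville theorem
and the Hardy space. Li, Li and Wu \cite{LLW} reached $q>n/2$ through a sharper
Liouville theorem. By self-improvement of \eqref{RH} this is the range of
Theorem~\ref{main}. Both papers also treat metric measure spaces, which we do not.
Hardy space duality is again used in the recent Dunkl analogue \cite{DL}.

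Thus only the proof is new. Its basis is the identity
\begin{equation}\label{square}
\Dxt(u-c)^2=2|\nabla u|^2+2Vu(u-c),\qquad c\in\mathbb R.
\end{equation}
Integrated against $t$ times a cutoff, it compares the oscillation of the trace on a
ball with the Carleson integral above that ball. Reading the comparison in one direction
gives (1), and in the other direction (2). On balls of radius $r\le\rho$ the term
containing $V$ is harmless, because $r^2\fint_BV$ decays like a power of $r/\rho$ while
$u$ grows only logarithmically. Larger balls are handled by a covering in (1), and by
the sign of $Vu^2$ in (2).

We quote four classical results: the domination \eqref{dom}, Kato's inequality,
Gehring's lemma and the John--Nirenberg inequality. Beyond them we use only textbook
tools such as the spectral theorem, the Sobolev--Poincar\'e inequality and Vitali's
covering lemma. In particular, the theorems of \cite{FS,FJN} are not assumed.

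Several ideas are borrowed. Applying Green's formula to the square of a solution is
classical \cite[Chapter IV]{Stein}, and local versions are standard for divergence form
equations; see for instance \cite{KKPT}. In the present problem, integration by parts
was used in \cite{JL} to reduce spatial derivatives to derivatives in $t$. The scheme
of representing the vertical translates of $u$ and passing to a weak limit comes from
\cite{FJN}, where the maximum principle also appears. The bound
$|\partial_tu|\le C/t$ is obtained essentially as in \cite{DYZ}. The bound for $u$
itself adapts the Fefferman--Phong argument in \cite{Shen}, and the handling of
critical balls follows \cite{DGMTZ}.

Section 2 contains the facts we need about $\rho$, about $\bL$-harmonic functions and
about $\cP_t$. Theorem~\ref{main} is proved in Section 3. Section 4, which is not needed
for that theorem, applies the method to Lipschitz traces.

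Unless stated otherwise, $C$ depends only on $n$, $q$ and the constant in \eqref{RH}.
Since real and imaginary parts can be treated separately, all functions are real-valued.

\section{Basic properties of $\bL$-harmonic functions and of the Poisson semigroup}

Gehring's lemma \cite{Ge} says that $V\in B_q$ implies $V\in B_{q_1}$ for some $q_1>q$,
and H\"older's inequality allows us to lower $q$. So, except in Lemma~\ref{C1}, we assume
\[
n/2<q<n,\qquad \delta=2-n/q\in(0,1).
\]
The first lemma is contained in \cite[Section 1]{Shen}; we include its short proof.

\begin{lem}\label{rho}
For all $x,y\in\RR$ we have $0<\rho(x)<\infty$ and
\begin{itemize}
\item[(i)] $\int_{B(x,r)}V\ge r^{n-2}$ for $r\ge\rho(x)$;
\item[(ii)] $\|V\|_{L^q(B(x,\rho(x)))}\le C\rho(x)^{-\delta}$, and
$\int_{B(x,r)}V\le Cr^{n-2}(r/\rho(x))^\delta$ for $r\le\rho(x)$;
\item[(iii)] $\rho(y)\le C(\rho(x)+|x-y|)$.
\end{itemize}
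\end{lem}

\begin{proof}
Put $\theta(x,r)=r^{2-n}\int_{B(x,r)}V$. For $r\le R$, H\"older's inequality and
\eqref{RH} give
\[
\theta(x,r)\le Cr^\delta\|V\|_{L^q(B(x,R))}\le C(r/R)^\delta\,\theta(x,R).
\]
Hence the continuous function $\theta(x,\cdot)$ tends to $0$ at $0$ and to $\infty$ at
$\infty$. So $0<\rho(x)<\infty$ and $\theta(x,\rho(x))=1$, and (i) and (ii) follow.
For (iii) we may assume that $R=\rho(y)\ge2(\rho(x)+|x-y|)$. Then
$B(x,R/2)\subset B(y,R)$, so $\theta(x,R/2)\le2^{n-2}$ and
$1=\theta(x,\rho(x))\le C(\rho(x)/R)^\delta$.
\end{proof}

Kato's inequality \cite{Kato} states that $\Delta|w|\ge(\operatorname{sgn}w)\Delta w$ in
distributions, on any open set where $w$ and $\Delta w$ are locally integrable. For an
$\bL$-harmonic function $u$ it gives
\begin{equation}\label{kato}
\Dxt|u|\ge V|u|\ge0.
\end{equation}
In particular, $|u|$ is subharmonic.

For a ball $B=B(x_B,r)$ write $\lambda B=B(x_B,\lambda r)$ and $T(B)=B\times(0,r)$.
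Choose $\eta\in C_0^\infty(B\times(-r,r))$ with $0\le\eta\le1$, with $\eta=1$ on
$T(\frac12B)$, and with $|\nabla^j\eta|\le Cr^{-j}$ for $j=1,2$.

\begin{lem}\label{green}
Let $u$ be $\bL$-harmonic and $c\in\mathbb R$. Then \eqref{square} holds in
distributions. Moreover, for $\eps>0$ the function $v(x,t)=u(x,t+\eps)-c$ satisfies
\begin{equation}\label{G}
\Big|\int_B(\eta v^2)(x,0)\,dx-2\iint_{T(B)}t\eta\,\big(|\nabla v|^2+Vv(v+c)\big)\Big|
\le\frac Cr\iint_{T(B)}v^2 .
\end{equation}
\end{lem}

\begin{proof}
Let a subscript $h$ denote mollification in $\mathbb R^{n+1}$. Then
$\Dxt(u_h-c)^2=2|\nabla u_h|^2+2(Vu)_h(u_h-c)$. As $h\to0$, we have $u_h\to u$ locally
uniformly and in $W^{1,2}_{\loc}$, and $(Vu)_h\to Vu$ in $L^1_{\loc}$. This proves
\eqref{square}. It also allows us to pass to the limit in Green's formula
\[
\int_B(\eta v_h^2)(x,0)\,dx=\iint_{T(B)}\big(t\eta\,\Dxt(v_h^2)-v_h^2\,\Dxt(t\eta)\big).
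\]
Since $|\Dxt(t\eta)|\le C/r$, we obtain \eqref{G}.
\end{proof}

The heat kernel of $\cL$ is continuous and lies between $0$ and the heat kernel of
$-\Delta$, by the Feynman--Kac formula; see \cite[Section B.7]{Simon}. By subordination,
the kernel of $\cP_t$ is continuous in $(x,y,t)$ and is dominated by the classical
Poisson kernel:
\begin{equation}\label{dom}
0\le\cP_t(x,y)\le p_t(x-y)=\frac{c_nt}{(t^2+|x-y|^2)^{(n+1)/2}} .
\end{equation}
So if $f\in L^1((1+|y|)^{-n-1}dy)$, then $\cP_tf(x)=\int\cP_t(x,y)f(y)\,dy$ is defined
and continuous in $\HH$.

\begin{lem}\label{poisson}
Let $f\in L^1((1+|y|)^{-n-1}dy)$. Then $u=\cP_tf$ is $\bL$-harmonic, and
\begin{equation}\label{P}
|u(x,t)-c|\le (p_t*|f-c|)(x)+C|c|\Big(\frac t{\rho(x_0)}\Big)^\delta
\end{equation}
for all $c\in\mathbb R$, $t>0$ and $x,x_0\in\RR$ with $|x-x_0|<\rho(x_0)/2$.
Consequently $u(\cdot,t)\to f$ almost everywhere as $t\to0$, and if $f$ is continuous,
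then $u$ extends continuously to $t=0$ with boundary value $f$.
\end{lem}

\begin{proof}
For $f\in L^2$ the first assertion follows from the spectral theorem. In general, let
$u_k$ be the Poisson integral of $f\mathbf 1_{\{|y|+|f(y)|\le k\}}$. By \eqref{dom},
$u_k\to u$ pointwise and locally boundedly. By \eqref{square},
$2\iint|\nabla u_k|^2\psi\le\iint u_k^2\,\Dxt\psi$ for all test functions $\psi\ge0$.
So $(u_k)$ is bounded in $W^{1,2}_{\loc}$, and its limit $u$ is $\bL$-harmonic.

Put $\rho_0=\rho(x_0)$. Take $\chi\in C_0^\infty(B(x_0,\rho_0))$ with $0\le\chi\le1$,
$\chi=1$ on $B(x_0,\rho_0/2)$ and $|\Delta\chi|\le C\rho_0^{-2}$. By
Lemma~\ref{rho}(ii), $g=-\Delta\chi+V\chi$ satisfies $\|g\|_q\le C\rho_0^{-\delta}$.
Apply the spectral theorem to the identity
$1-e^{-t\lambda}=\int_0^\infty\min(s,t)\lambda^2e^{-s\lambda}\,ds$. For
$\varphi\in C_0^\infty(\RR)$ we have
$\langle\chi,\cL\cP_s\varphi\rangle=\langle g,\cP_s\varphi\rangle$, and so
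\[
|\langle\chi-\cP_t\chi,\varphi\rangle|
\le\int_0^\infty\min(s,t)\,\|g\|_q\|p_s\|_{q'}\|\varphi\|_1\,ds
\le C(t/\rho_0)^\delta\|\varphi\|_1,
\]
because $\|p_s\|_{q'}=Cs^{-n/q}$ and $1<n/q<2$. Therefore
\begin{equation}\label{mass}
0\le1-\cP_t1\le\chi-\cP_t\chi\le C(t/\rho_0)^\delta\qquad\text{on }B(x_0,\rho_0/2).
\end{equation}
Since $u-c=\cP_t(f-c)-c(1-\cP_t1)$, this proves \eqref{P}. For the last assertions,
take $c=f(x_0)$ at a Lebesgue point, respectively a point of continuity, of $f$.
\end{proof}

The resulting bound for $1-\cP_t1$ is known. It is usually derived from a comparison
of heat kernels, as in \cite[Section 2]{SW}. The next lemma is the classical
Phragm\'en--Lindel\"of argument.

\begin{lem}\label{unique}
Let $u$ be $\bL$-harmonic and continuous up to $t=0$. If
$|u(x,t)|=O((1+|x|+t)^\gamma)$ for some $\gamma\in(0,1)$, then $u=\cP_t(u(\cdot,0))$.
\end{lem}

\begin{proof}
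Let $w=u-\cP_t(u(\cdot,0))$. By Lemma~\ref{poisson} and \eqref{kato}, $|w|$ is
subharmonic and vanishes continuously at $t=0$. By \eqref{dom}, there is an $A$ such
that $|w|\le AR^\gamma$ on the cylinder $T(B(0,R))$ for all $R\ge1$. The polynomial
\[
H_R(x,t)=|x|^2+(n+1)Rt-nt^2
\]
is harmonic. It is nonnegative on the base of the cylinder and at least $R^2$ on the
rest of its boundary. Hence $|w|\le AR^{\gamma-2}H_R$ in the cylinder. Letting
$R\to\infty$ gives $w=0$.
\end{proof}

We end this section with the last assertion of Theorem~\ref{main}, which plays no role
in the proofs of (1) and (2).

\begin{lem}\label{C1}
If $V\in B_n$, then every $\bL$-harmonic function $u$ is of class $C^1$.
\end{lem}

\begin{proof}
By Gehring's lemma, $V\in L^m_{\loc}$ for some $m>n$. In a ball $D\Subset\HH$, the
function $u$ differs by a harmonic function from the Newtonian potential of
$\mathbf 1_DVu$. The gradient of the Newtonian kernel is $O(|X-Y|^{-n})$. For
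$X=(x,t)\in D$ and $h<1$, we integrate first in the last coordinate of $Y=(y,s)$ to get
\[
\int_{D\cap\{|X-Y|<h\}}\frac{V(y)|u(Y)|}{|X-Y|^n}\,dY
\le C\sup_D|u|\int_{|x-y|<h}\frac{V(y)\,dy}{|x-y|^{n-1}}=O(h^{1-n/m}),
\]
uniformly in $X$. So the smooth potentials obtained by cutting off the singularity of
the kernel at scale $h$ converge in $C^1(D)$ as $h\to0$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{From the Carleson condition to the boundary value}

By homogeneity, we assume in this subsection that $u\in\HMO(\HH)$ and
$\|u\|_{\HMO}\le1$. Put
\[
W(x,t)=B(x,t)\times(t/2,3t/2),\qquad p=\frac{2(n+1)}{n-1}.
\]
Thus $p>2$ is the Sobolev exponent in $\mathbb R^{n+1}$. Since $n\ge3$, we also have
$q'<n/(n-2)<p$.

\begin{lem}\label{size}
For all $x\in\RR$ and $s,t>0$, with $W=W(x,t)$,
\begin{itemize}
\item[(i)] $\big(\fint_W|u-u_W|^p\big)^{1/p}\le C$;
\item[(ii)] $|u(x,t)-u(x,s)|\le C|\log(t/s)|$;
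\item[(iii)] $|u(x,t)|\le C\log(2+\rho(x)/t)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $W^*=B(x,2t)\times(t/4,2t)$. The Carleson condition on $B(x,2t)$ gives
\begin{equation}\label{whitney}
\Big(\fint_{W^*}|\nabla u|^2\Big)^{1/2}\le\frac Ct,
\end{equation}
and (i) follows from the Sobolev--Poincar\'e inequality.

For $0<h<t/2$ the function $w(y,\tau)=u(y,\tau+h)-u(y,\tau)$ is $\bL$-harmonic. So $|w|$
is subharmonic, and
\[
|w(x,t)|\le C\fint_W|w|\le Ch\fint_{W^*}|\nabla u|\le Ch/t.
\]
Hence $u(x,\cdot)$ is locally Lipschitz with $|\partial_tu|\le C/t$, which gives (ii).

In view of (ii), it suffices to prove (iii) for $t\ge\rho(x)$. Then
$t^{-2}\le C\fint_WV$ by Lemma~\ref{rho}(i). Test \eqref{kato} against a cutoff that is
supported in $W^*$, equals $1$ on $W$ and has gradient at most $C/t$. This yields
\[
\fint_WV|u|\le\frac Ct\fint_{W^*}|\nabla u|\le Ct^{-2}\le C\fint_WV.
\]
By H\"older's inequality, \eqref{RH} and (i), it follows that
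\[
|u_W|\fint_WV\le\fint_WV|u|
+\Big(\fint_WV^q\Big)^{1/q}\Big(\fint_W|u-u_W|^{q'}\Big)^{1/q'}\le C\fint_WV.
\]
So $|u_W|\le C$. Subharmonicity and (i) now give $|u(x,t)|\le C\fint_W|u|\le C$.
\end{proof}

\begin{lem}\label{slices}
Let $f_\eps=u(\cdot,\eps)$ with $\eps>0$. Let $B=B(x_B,r)$ and $c_B=u_{W(x_B,r)}$. Then
\begin{itemize}
\item[(i)] $\int_{\frac12B}|f_\eps-c_B|^2\le Cr^n$ if $\eps\le r\le\rho(x_B)$;
\item[(ii)] $\int_B|f_\eps|^2\le Cr^n$ if $r\ge\rho(x_B)/2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $\rho_0=\rho(x_B)$ and $v(x,t)=u(x,t+\eps)-c_B$. By \eqref{G},
\begin{equation}\label{three}
\int_{\frac12B}|f_\eps-c_B|^2\le2\iint_{T(B)}t|\nabla v|^2+\frac Cr\iint_{T(B)}v^2
+2\iint_{T(B)}tV|v(v+c_B)|.
\end{equation}
We show that each term on the right is at most $Cr^n$. The first is at most
$2\iint_{T(2B)}t|\nabla u|^2\le Cr^n$.

For the second, let $(x,t)\in T(B)$ and $r/2<s<3r/2$. Since $t<t+\eps<2r$,
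Lemma~\ref{size}(ii) gives
\[
|v(x,t)|\le|u(x,s)-c_B|+C\log(4r/t).
\]
Square this, average in $s$ and integrate over $T(B)$. By Lemma~\ref{size}(i), we get
$\iint_{T(B)}v^2\le Cr^{n+1}$.

For the third, note that $\rho\le C\rho_0$ on $B$ by Lemma~\ref{rho}(iii). So
Lemma~\ref{size}(iii) gives
\begin{equation}\label{cB}
|c_B|\le C\log(2+\rho_0/r),
\end{equation}
and $|v(v+c_B)|\le C\log^2(2+\rho_0/t)\le C(\rho_0/t)^\delta$ on $T(B)$. By
Lemma~\ref{rho}(ii), the third term is at most
$Cr^2(\rho_0/r)^\delta\int_BV\le Cr^n$.

(ii) Let $E=\{y\in B:\rho(y)>\eps\}$. On $B\setminus E$ we have $|f_\eps|\le C$ by
Lemma~\ref{size}(iii). For $y\in E$, part (i) and \eqref{cB}, applied to the ball
$B(y,\rho(y))$, give
\[
\int_{B(y,\rho(y)/2)}|f_\eps|^2\le C\rho(y)^n.
\]
By Lemma~\ref{rho}(iii), $\rho\le Cr$ on $B$. Vitali's covering lemma therefore provides
points $y_j\in E$ such that the balls $B(y_j,\rho(y_j)/2)$ cover $E$ and the balls
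$B(y_j,\rho(y_j)/10)$ are disjoint. The latter lie in $CB$, so
$\sum_j\rho(y_j)^n\le Cr^n$. This proves (ii).
\end{proof}

\begin{proof}[Proof of part (1) of Theorem~\ref{main}]
By Lemmas~\ref{size}(iii) and \ref{rho}(iii), we have
$|u(x,t+\eps)|=O(\log(2+|x|))$ for each fixed $\eps>0$. So Lemma~\ref{unique} gives
\begin{equation}\label{shift}
u(x,t+\eps)=\cP_tf_\eps(x).
\end{equation}
Lemma~\ref{slices}(ii), applied to the balls $B(0,2^j\rho(0))$ with $j\ge0$, shows that
the family $(f_\eps)$ is bounded in the Hilbert space $L^2((1+|y|)^{-n-1}dy)$. Let $f$
be its weak limit along some sequence $\eps\to0$. For fixed $(x,t)$, the functional
$g\mapsto\cP_tg(x)$ is bounded on this space by \eqref{dom}. Hence \eqref{shift} yields
$u=\cP_tf$.

By weak lower semicontinuity, both estimates of Lemma~\ref{slices} hold with $f$ in
place of $f_\eps$. Consider a ball $B(x,r)$. If $r\le\rho(x)/2$, estimate (i) for
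$B(x,2r)$ bounds the mean oscillation of $f$ on $B(x,r)$. Otherwise estimate (ii) bounds
the mean of $|f|$, and hence also the mean oscillation. So \eqref{bmo} holds with $A=C$.
\end{proof}

\subsection{From the boundary value to the Carleson condition}

The John--Nirenberg inequality \cite{JN} implies that the first condition in
\eqref{bmo} improves to $\fint_B|f-f_B|^2\le CA^2$ for all balls $B$.

\begin{proof}[Proof of part (2) of Theorem~\ref{main}]
Let $\|f\|_{\BMO}\le1$. Fix $B=B(x_B,r)$, write $\rho_0=\rho(x_B)$, and put
\[
c=f_B\quad\text{if }r\le\rho_0/2,\qquad c=0\quad\text{if }r>\rho_0/2.
\]
Comparing successive means gives $|f_{2^jB}-f_B|\le Cj$. Taking the least $j\ge0$ with
$2^jr\ge\rho_0$, we find that $|f_B|\le C\log(2+\rho_0/r)$. So in both cases
\begin{equation}\label{c}
|c-f_B|\le C,\qquad c^2(r/\rho_0)^\delta\le C,\qquad c^2r^2\int_BV\le Cr^n,
\end{equation}
where the last bound uses Lemma~\ref{rho}(ii). By the John--Nirenberg inequality,
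$\fint_{2^jB}|f-c|^2\le C(1+j)^2$. Summing over dyadic annuli gives
\[
\int_{\RR}|f(y)-c|^2\Big(1+\frac{|y-x_B|}r\Big)^{-n-1}dy\le Cr^n.
\]
In particular Lemma~\ref{poisson} applies, and $u=\cP_tf$ is $\bL$-harmonic.

For $0<t\le2r$ we have $(p_t*\mathbf 1_B)(y)\le C(1+|y-x_B|/r)^{-n-1}$. So by Jensen's
inequality
\[
\int_B(p_t*|f-c|)^2\le\int_{\RR}|f-c|^2\,(p_t*\mathbf 1_B)\le Cr^n.
\]
Using \eqref{P} and \eqref{c} if $r\le\rho_0/2$, and \eqref{dom} otherwise, we conclude
that
\begin{equation}\label{L2}
\int_B|u(x,t)-c|^2\,dx\le Cr^n,\qquad 0<t\le2r.
\end{equation}

Now let $0<\eps<r/2$ and $v(x,t)=u(x,t+\eps)-c$. Since $v(v+c)\ge-c^2/4$, inequality
\eqref{G} gives
\[
2\iint_{T(\frac12B)}t|\nabla v|^2
\le\int_Bv(x,0)^2\,dx+\frac Cr\iint_{T(B)}v^2+\frac{c^2r^2}4\int_BV\le Cr^n,
\]
by \eqref{L2} and \eqref{c}. The left side is at least
$2\iint_{T(\frac12B)}(t-\eps)_+|\nabla u|^2$. Let $\eps\to0$. Since $B$ was arbitrary,
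monotone convergence and homogeneity give $\|u\|_{\HMO}\le C\|f\|_{\BMO}$.

Finally, part (1) gives $u=\cP_tg$ with $\|g\|_{\BMO}\le C\|u\|_{\HMO}$. By
Lemma~\ref{poisson}, $f$ and $g$ both equal $\lim_{t\to0}u(\cdot,t)$ almost everywhere.
This proves the reverse inequality.
\end{proof}

\section{The spaces $\HMO^\alpha(\HH)$ and Lipschitz traces}

Let $0<\alpha<1$; constants may now depend on $\alpha$. Define $\HMO^\alpha(\HH)$ by
replacing $r^{-n}$ with $r^{-n-2\alpha}$ in \eqref{carleson}, and define
$\Lambda^\alpha_{\cL}(\RR)$ by the norm
\[
\|f\|_{\Lambda^\alpha_{\cL}}=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha}
+\sup_x\frac{|f(x)|}{\rho(x)^\alpha}.
\]
For $q\ge n$ the following result is \cite[Theorem 4.1]{DYZ}.

\begin{thm}
Let $V\in B_q$ and $0<\alpha<\min(1,2-n/q)$. Then parts (1) and (2) of
Theorem~\ref{main} hold with $\HMO^\alpha$ and $\Lambda^\alpha_{\cL}$ in place of
$\HMO$ and $\BMO$.
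\end{thm}

\begin{proof}
Lowering $q$ if necessary, we have $\alpha<\delta<1$. As before, $B=B(x_B,r)$ and
$\rho_0=\rho(x_B)$.

(1) Let $\|u\|_{\HMO^\alpha}\le1$. The right side of \eqref{whitney} becomes
$Ct^{\alpha-1}$. The proof of Lemma~\ref{size} then gives its three estimates with the
right sides
\[
Ct^\alpha,\qquad C|t^\alpha-s^\alpha|,\qquad C(t+\rho(x))^\alpha.
\]
So $u(\cdot,t)$ converges uniformly, as $t\to0$, to a continuous $f$ with
$|f|\le C\rho^\alpha$. Lemmas~\ref{rho}(iii) and \ref{unique} give $u=\cP_tf$.

For $\eps\le r\le\rho_0$, the same three estimates show that the function $v$ in
\eqref{three} satisfies $(\fint_{T(B)}|v|^p)^{1/p}\le Cr^\alpha$, and
$|v+c_B|\le C\rho_0^\alpha$ on $T(B)$. So the first two terms on the right of
\eqref{three} are at most $Cr^{n+2\alpha}$. By H\"older's inequality, \eqref{RH} and
Lemma~\ref{rho}(ii), the third is at most
$C\rho_0^\alpha r^{2+\alpha}\int_BV\le Cr^{n+2\alpha}$. Letting $\eps\to0$, we get
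\[
\inf_{c\in\mathbb R}\int_{\frac12B}|f-c|^2\le Cr^{n+2\alpha}.
\]
This holds for $r>\rho_0$ too, since then $|f|\le Cr^\alpha$ on $B$. By Campanato's
theorem \cite{Ca}, such a bound for all balls implies $|f(x)-f(y)|\le C|x-y|^\alpha$.

(2) Let $\|f\|_{\Lambda^\alpha_{\cL}}\le1$ and $u=\cP_tf$. Put $c=f(x_B)$ if
$r\le\rho_0/2$, and $c=0$ otherwise. In both cases
$|f(y)-c|\le C(r+|y-x_B|)^\alpha$ and $|c|(r/\rho_0)^\delta\le r^\alpha$. So \eqref{P},
or \eqref{dom} in the second case, gives $|u-c|\le Cr^\alpha$ on $B\times(0,2r]$.
For $\eps<r/2$ we therefore have $v(v+c)\ge-C|c|r^\alpha$ in \eqref{G}, and
\[
\iint_{T(\frac12B)}t|\nabla v|^2\le Cr^{n+2\alpha}+C|c|r^{2+\alpha}\int_BV
\le Cr^{n+2\alpha}.
\]
Letting $\eps\to0$ gives $\|u\|_{\HMO^\alpha}\le C$. The reverse inequality follows
from (1), because $f$ is the boundary value of $u$.
\end{proof}

\end{document}
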